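\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{\mathfrak M}
\newcommand{\Ric}{\mathfrak R}
\newcommand{\iM}{\int_{\M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hone}{\mathrm H^1(\M)}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[An eigenvalue equation and rigidity]{An eigenvalue equation and rigidity on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the \emph{rigidity} theorem of Dolbeault, Esteban and Loss for semilinear elliptic equations on compact Riemannian manifolds, with their constant and with no sign condition on the curvature. Once differentiated, the equation says that a weighted gradient of the solution is an eigenfield of a symmetric operator, and that the parameter is the eigenvalue. The Rayleigh quotient of this field is exactly the integral criterion of the theorem. The proof consists of one pointwise identity and one integration by parts. We also recover the associated estimates of the \emph{optimal constants} in interpolation inequalities without using a flow.
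\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:Intro}

Lichnerowicz's bound on the first eigenvalue of the Laplacian \cite{Lich} can be proved in three moves: differentiate the eigenvalue equation, commute the derivatives, and integrate against the gradient of the eigenfunction. Rigidity theorems for semilinear equations are nonlinear versions of this bound. The versions which involve both the curvature and the spectrum have required longer arguments, in which several integral identities are combined and free exponents are optimized. In this paper we show that the same three moves are enough.

Let $(\M,g)$ be a smooth closed connected Riemannian manifold of dimension $d\ge1$. Integrals and norms $\|\cdot\|_q$ refer to the Riemannian measure, normalized to have mass $1$. We write $\Delta$ for the Laplace-Beltrami operator, $\lambda_1$ for the first positive eigenvalue of $-\Delta$, $\Ric$ for the Ricci tensor, and $\rho$ for the largest constant such that $\Ric\ge\rho\,g$. Let $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise. We consider
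\begin{equation}\label{Eqn}
-\,\Delta v+\frac\lambda{p-2}\,\big(v-v^{p-1}\big)=0\,,
\end{equation}
and we set
\[
\theta:=\frac{(d-1)^2\,(p-1)}{d\,(d+2)+p-1}\,.
\]
If $d\ge2$ and $1<p<2^*$, then $0<\theta<1$. The classical result uses a pointwise bound on the curvature.

\begin{thm}\label{Thm:LV}
Let $d\ge2$, $\rho>0$ and $p\in(1,2)\cup(2,2^*)$. If
\[
0<\lambda\le(1-\theta)\,\lambda_1+\theta\,\frac{d\,\rho}{d-1}\,,
\]
then $v\equiv1$ is the only positive solution of \eqref{Eqn} in $C^2(\M)$.
\end{thm}

For $p>2$ this is due to J.R.~Licois and L.~V\'eron \cite{LV95,LV98}; see also \cite{BL,Fon}. J.~Dolbeault, M.J.~Esteban and M.~Loss \cite{DEL} replaced the pointwise bound by an integral criterion. Denote by $T^\circ$ the trace free part of a symmetric tensor $T$. For $d\ge2$, let
\[
\mathrm Q_gu:=\left(\nabla^2u-\frac{(d-1)\,(p-1)}{\theta\,(d+3-p)}\,\frac{\nabla u\otimes\nabla u}u\right)^{\!\circ}
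\]
and
\begin{equation}\label{LambdaStar}
\Lambda_\star:=\inf_u\frac{\displaystyle(1-\theta)\iM(\Delta u)^2+\frac{\theta\,d}{d-1}\iM\Big[\,|\mathrm Q_gu|^2+\Ric(\nabla u,\nabla u)\Big]}{\displaystyle\iM|\nabla u|^2}\,.
\end{equation}
We take the infimum over smooth positive non-constant functions. A larger class, as in \cite{DEL}, can only lower it. When $p=d+3$ the formula for $\mathrm Q_g$ is singular, and we use the form \eqref{LambdaStar2} below, which makes sense for all $p>1$. When $d=1$ we have $\theta=0$, and $\Lambda_\star:=\lambda_1$. Our purpose is a simpler proof of the main result of \cite{DEL}, which is Theorem~3 there.

\begin{thm}\label{Thm:Main}
Let $d\ge1$ and $p\in(1,2)\cup(2,2^*)$. If $0<\lambda<\Lambda_\star$, then $v\equiv1$ is the only positive solution of \eqref{Eqn} in $C^2(\M)$.
\end{thm}

Dropping $|\mathrm Q_gu|^2$ from \eqref{LambdaStar} gives a constant $\lambda_\star\le\Lambda_\star$, so this statement also contains \cite[Theorem~2]{DEL}, where $\lambda<\lambda_\star$ is assumed. Rigidity is linked to the interpolation inequality
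\begin{equation}\label{Ineq}
\|\nabla v\|_2^2\ge\frac\lambda{p-2}\,\Big[\|v\|_p^2-\|v\|_2^2\Big]\qquad\forall\,v\in\Hone\,.
\end{equation}
The next result is \cite[Theorem~4]{DEL}. We leave aside $p=1$, which is the Poincar\'e inequality.

\begin{thm}\label{Thm:Ineq}
Let $p\in(1,2)\cup(2,2^*)$, or $p=2^*$ if $d\ge3$, and assume that $\Lambda_\star>0$. The largest constant $\lambda=\Lambda$ for which \eqref{Ineq} holds satisfies $\Lambda_\star\le\Lambda\le\lambda_1$. If $p<2^*$ and $\Lambda_\star<\lambda_1$, then $\Lambda>\Lambda_\star$.
\end{thm}

\medskip
Let us describe the method. The proof of Theorem~\ref{Thm:Main} in \cite{DEL} sets $v=u^\beta$ and tests the equation against the velocity of a porous medium flow. It then inserts the integrated Bochner formula and a second integral identity for the cubic cross term, and completes a square. This leaves a quartic term, which is removed by optimizing in $\beta$ and~$\theta$. The case $(d,p)=(2,5)$ needs different parameters.

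Here we differentiate the equation instead of testing it. For a solution $v$ and the field $X=v^{-(p-1)/(d+2)}\,\nabla v$, we obtain at every point an equation of the form
\[
\mathcal L_vX=\lambda\,X\,,
\]
where $\mathcal L_v$ is a linear symmetric operator on vector fields: see \eqref{Eigen}. The quotient in \eqref{LambdaStar} is the Rayleigh quotient of $X$, so $\lambda\ge\Lambda_\star$ unless $X=0$. There is no identity for a cross term, no square to complete, no quartic term and no optimization, and $(d,p)=(2,5)$ is not special.

The pointwise identity is proved in Section~\ref{Sec:Prelim}, and Theorems~\ref{Thm:Main} and~\ref{Thm:LV} follow in Section~\ref{Sec:Proofs}. The proof of Theorem~\ref{Thm:Main} is complete at that point. Section~\ref{Sec:Further} deals with general nonlinearities and with Theorem~\ref{Thm:Ineq}, whose strict inequality was obtained in \cite{DEL} from the large time behaviour of the flow. Section~\ref{Sec:Conclusion} explains where the constants come from.

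\medskip
We end with the earlier work on which this paper relies. Taking the divergence of a trace free Hessian is an idea of M.~Obata \cite{Obata}. It was adapted to subcritical equations by B.~Gidas and J.~Spruck \cite{GS}, and by M.-F.~Bidaut-V\'eron and L.~V\'eron \cite{BVV}, who reached the range $\lambda\le d\,\rho/(d-1)$. The value of $\theta$ comes from \cite{LV95,LV98,BL}. The power of $v$ that we use, the tensor $\mathrm Q_g$ and the integrated identity \eqref{Rayleigh} are those of \cite{DEL}, whose flow had been studied by J.~Demange \cite{Dem}.

Several short proofs of rigidity have appeared since: by a pressure variable \cite{DGZ}, by a $P$-function \cite[Appendix~A]{Cai}, and by vector fields \cite{HSW,GZ}. They stay within the range $\lambda\le d\,\rho/(d-1)$, and we know of no proof of Theorem~\ref{Thm:Main} other than the original one. The closest computation to ours is \cite[Proposition~2.1]{GZ}, by C.~Guo and Z.~Zhang, who follow the invariant tensor technique of X.-N.~Ma and T.~Wu; see also \cite{MWWZ}. It is a pointwise divergence identity with the same weight as here, but for another tensor, and its remainder is a multiple of $|\nabla v|^4$. Our contribution is Lemma~\ref{Lem:Key}. In it the remainder is replaced by the term $\nabla\dv X$, which is what brings in $\lambda_1$ and leads directly to $\Lambda_\star$.

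\section{A preliminary computation}\label{Sec:Prelim}

We identify symmetric $2$-tensors with endomorphisms. The only geometric input is the Ricci identity: if $X$ is a gradient, then $\nabla X$ is symmetric and
\begin{equation}\label{Ricci}
\dv(\nabla X)=\nabla\dv X+\Ric X\,.
\end{equation}
Let $p>1$ and let $v$ be any smooth positive function. Set
\[
a:=\frac{p-1}{d+2}\,,\qquad X:=v^{-a}\,\nabla v\,,\qquad\xi:=\frac{\nabla v}v\,,\qquad A:=\dv X\,,\qquad B:=\xi\cdot X\,.
\]
The field $X$ is a gradient, and $\xi=v^{a-1}X$. If $d\ge2$, we also set
\[
c:=\frac{d+a}{d-1}\,,\qquad\tau:=\frac{\theta\,d}{d-1}\,,\qquad Q:=\big(\nabla X-c\,\xi\otimes X\big)^\circ.
\]
In this notation $\theta=(d-1)\,a/c$, so that $\tau\,c=d\,a$. If $a\neq1$, the function $u=v^{1-a}$ satisfies $\nabla u=(1-a)\,X$. The coefficient in the definition of $\mathrm Q_g$ equals $c/(1-a)$, so $\mathrm Q_gu=(1-a)\,Q$. Hence \eqref{LambdaStar} reads
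\begin{equation}\label{LambdaStar2}
\Lambda_\star=\inf_v\frac{(1-\theta)\iM A^2+\tau\iM\big[\,|Q|^2+\Ric(X,X)\big]}{\iM|X|^2}\,,
\end{equation}
where $v$ ranges over smooth positive non-constant functions.

Since $v^{-a}\,\Delta v=A+a\,B$ and $p-1-a=(d+1)\,a$, the product rule gives
\begin{equation}\label{Y}
Y:=v^{p-1-a}\,\nabla\big(v^{1-p}\,\Delta v\big)=\nabla(A+a\,B)-(d+1)\,a\,(A+a\,B)\,\xi\,.
\end{equation}

\begin{lem}\label{Lem:Key}
If $d\ge2$, then
\[
Y=(1-\theta)\,\nabla A+\tau\,\big(\dv Q+c\,Q\,\xi-\Ric X\big)\,.
\]
If $d=1$, then $Y=A'-a\,(a+1)\,B\,\xi$.
\end{lem}

\begin{proof}
Let $d\ge2$. From $\xi=v^{a-1}X$ we get $(\dv\xi)\,X=\big(A+(a-1)\,B\big)\,\xi$. The trace of $\nabla X-c\,\xi\otimes X$ is $A-c\,B$. Using \eqref{Ricci}, we therefore have
\begin{align*}
\dv Q&=\nabla A+\Ric X-c\,(\nabla X)\,\xi-c\,\big(A+(a-1)\,B\big)\,\xi-\tfrac1d\,\nabla(A-c\,B)\,,\\
c\,Q\,\xi&=c\,(\nabla X)\,\xi-c^2B\,\xi-\tfrac cd\,(A-c\,B)\,\xi\,.
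\end{align*}
The terms $(\nabla X)\,\xi$ cancel in the sum. Since $d\,(a-1)+(d-1)\,c=(d+1)\,a$, what remains is
\begin{equation}\label{Sum}
\dv Q+c\,Q\,\xi-\Ric X=\tfrac{d-1}d\,\nabla A+\tfrac cd\,\Big[\nabla B-(d+1)\,(A+a\,B)\,\xi\Big]\,.
\end{equation}
Multiplication by $\tau$ turns the two coefficients into $\theta$ and $a$. Adding $(1-\theta)\,\nabla A$ then gives the right-hand side of \eqref{Y}.

If $d=1$, then $B=v^{a-1}X^2$, and we insert $B'=\big(2A+(a-1)\,B\big)\,\xi$ in \eqref{Y}.
\end{proof}

\section{Proofs}\label{Sec:Proofs}

We shall use the inequality $\iM(\dv X)^2\ge\lambda_1\iM|X|^2$ for gradient fields, which follows by expanding the potential in eigenfunctions.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
A positive $C^2$ solution is smooth by elliptic regularity. Equation~\eqref{Eqn} can be written as
\[
v^{1-p}\,\Delta v=\frac\lambda{p-2}\,\big(v^{2-p}-1\big)\,,
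\]
and taking the gradient gives $Y=-\lambda\,X$. For $d\ge2$, Lemma~\ref{Lem:Key} turns this into
\begin{equation}\label{Eigen}
-\,(1-\theta)\,\nabla\dv X-\tau\,\big(\dv Q+c\,Q\,\xi-\Ric X\big)=\lambda\,X\,.
\end{equation}
We integrate against $X$. As $Q$ is symmetric and trace free,
\[
-\iM\big(\dv Q+c\,Q\,\xi\big)\cdot X=\iM Q\cdot\big(\nabla X-c\,\xi\otimes X\big)=\iM|Q|^2\,,
\]
and we obtain
\begin{equation}\label{Rayleigh}
(1-\theta)\iM A^2+\tau\iM\Big[\,|Q|^2+\Ric(X,X)\Big]=\lambda\iM|X|^2\,.
\end{equation}
For $d=1$, the left-hand side is instead $\iM\big[A^2+a\,(a+1)\,B^2\big]$. In both cases it is at least $\Lambda_\star\iM|X|^2$. Since $\lambda<\Lambda_\star$, we get $X=0$. Thus $v$ is constant, and $v\equiv1$ by \eqref{Eqn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:LV}]
By \eqref{LambdaStar2}, $\Lambda_\star\ge(1-\theta)\,\lambda_1+\tau\rho$. So only the endpoint $\lambda=(1-\theta)\,\lambda_1+\tau\rho$ is not covered by Theorem~\ref{Thm:Main}. Suppose that $v$ is a non-constant solution for this value. Then \eqref{Rayleigh} forces
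\[
Q=0\,,\qquad\iM A^2=\lambda_1\iM|X|^2\,,\qquad\Ric X=\rho\,X\,.
\]
The nonzero gradient field $Z=v^{-c}X$ satisfies $(\nabla Z)^\circ=v^{-c}\,Q=0$. By \eqref{Ricci}, $\nabla\dv Z=-\frac{d\,\rho}{d-1}\,Z$. Hence $\dv Z$ is an eigenfunction of $-\Delta$, and $\lambda_1\le\frac{d\,\rho}{d-1}$. Integrating \eqref{Ricci} against $X$ now gives
\[
\iM|(\nabla X)^\circ|^2=\Big(\tfrac{d-1}d\,\lambda_1-\rho\Big)\iM|X|^2\le0\,.
\]
Together with $Q=0$, this shows that $(\xi\otimes X)^\circ=0$. As $d\ge2$, we get $X=0$, a contradiction.
\end{proof}

\section{Further results and consequences}\label{Sec:Further}

Lemma~\ref{Lem:Key} does not involve the equation, so other nonlinearities require no further computation. The following statement contains \cite[Theorem~16]{DEL}.

\begin{cor}\label{Cor:General}
Let $p>1$ and $\lambda<\Lambda_\star$. Let $G$ be locally Lipschitz on $(0,\infty)$, with $(p-1)\,G(s)/s-G'(s)\le\lambda$ for a.e.\ $s>0$. Then every smooth positive solution of $\Delta v=G(v)$ is constant.
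\end{cor}

\begin{proof}
By the chain rule, $-\,Y\cdot X=\big((p-1)\,G(v)/v-G'(v)\big)\,|X|^2\le\lambda\,|X|^2$ a.e. The integration in the proof of Theorem~\ref{Thm:Main} gives $-\iM Y\cdot X\ge\Lambda_\star\iM|X|^2$. Hence $X=0$.
\end{proof}

Deducing an inequality from rigidity by minimization is classical: see for instance \cite{BVV,DGZ}. Here minimizers might vanish if $p<2$, and compactness is lost if $p=2^*$. A single regularization of the constraint avoids both problems.

\begin{proof}[Proof of Theorem~\ref{Thm:Ineq}]
It is enough to consider $v\ge0$ with $\|v\|_p=1$. Fix $\lambda\in(0,\Lambda_\star)$ and set
\[
\delta(z):=\frac{1-\|z\|_2^2}{p-2}\,,\qquad E(z):=\|\nabla z\|_2^2-\lambda\,\delta(z)\,.
\]
Then $\delta(v)\ge0$, and \eqref{Ineq} reads $E(v)\ge0$. Recall that, by Rellich's theorem, for every $\eta>0$ there is a constant $C_\eta$ such that
\begin{equation}\label{Ehrling}
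\|z\|_2^2\le\eta\,\|\nabla z\|_2^2+C_\eta\,\|z\|_1^2\qquad\forall\,z\in\Hone\,.
\end{equation}

\smallskip\noindent\emph{Step 1: $\Lambda\ge\Lambda_\star$.} For $\eps\in(0,1)$ let
\[
f_\eps(s):=\frac s{\eps+s^{2-p}}\quad(s>0)\,,\qquad f_\eps(0):=0\,,\qquad F_\eps(s):=\int_0^{|s|}f_\eps\,,
\]
and let $K_\eps$ be the set of $z\in\Hone$ such that $\iM F_\eps(z)=\iM F_\eps(v)$. The function $f_\eps$ is increasing, $0\le f_\eps(s)\le s/\eps$, and $F_\eps(s)$ increases to $|s|^p/p$ as $\eps\to0$. Moreover $F_\eps(s)\ge(|s|-1)/2$, so $\|z\|_1\le3$ on $K_\eps$. By \eqref{Ehrling}, the set $K_\eps\cap\{E\le E(v)\}$ is bounded in $\Hone$, uniformly in $\eps$. By compactness in $\mathrm L^2(\M)$, $E$ has a minimizer $z_\eps\ge0$ on $K_\eps$. It is nonzero and solves
\[
\Delta z_\eps=G(z_\eps)\,,\qquad G(s):=\frac\lambda{p-2}\,s-k\,f_\eps(s)\,,
\]
for some multiplier $k$. As $G(s)/s$ is bounded, elliptic regularity and the strong maximum principle show that $z_\eps$ is positive and smooth. Integrating the equation, we see that $k$ has the sign of $p-2$. Consequently
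\[
(p-1)\,\frac{G(s)}s-G'(s)=\lambda+k\,s^{p-1}\,\frac d{ds}\left(\frac1{1+\eps\,s^{p-2}}\right)\le\lambda\,,
\]
and $z_\eps$ is constant by Corollary~\ref{Cor:General}. Since $F_\eps(z_\eps)=\iM F_\eps(v)\to1/p$, this constant tends to $1$. Hence $E(v)\ge\lim_{\eps\to0}E(z_\eps)=0$, and we let $\lambda\to\Lambda_\star$.

\smallskip\noindent\emph{Step 2: $\Lambda\le\lambda_1$.} If $\iM y=0$, Taylor's formula and Sobolev's inequality give
\begin{equation}\label{Taylor}
\frac{\|1+y\|_p^2-\|1+y\|_2^2}{p-2}=\|y\|_2^2+o\big(\|\nabla y\|_2^2\big)\qquad\text{as }\|\nabla y\|_2\to0\,.
\end{equation}
It suffices to take for $y$ a small multiple of an eigenfunction associated with $\lambda_1$.

\smallskip\noindent\emph{Step 3: the strict inequality.} Assume that $p<2^*$ and $\Lambda_\star<\lambda'<\lambda_1$. There is an $r>0$, independent of $\lambda$, such that
\begin{equation}\label{Local}
\|\nabla z\|_2^2\ge\lambda'\,\delta(z)\qquad\text{if}\quad z\ge0\,,\quad\|z\|_p=1\,,\quad\delta(z)\le r\,.
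\end{equation}
Indeed, a counterexample satisfies $\|\nabla z\|_2^2<\lambda'\,r$. For small $r$ it is thus of the form $m\,(1+y)$, with $m$ a constant close to $1$, $\iM y=0$ and $\|\nabla y\|_2$ small. Then \eqref{Taylor} and the Poincar\'e inequality give $\delta(z)\le(\lambda_1^{-1}+o(1))\,\|\nabla z\|_2^2$, a contradiction.

If $\delta(v)>r$, let $z_\eps\ge0$ now minimize $E$ on $K_\eps\cap\{\delta\ge r\}$. For small $\eps$ we must have $\delta(z_\eps)=r$. Otherwise $z_\eps$ would be a critical point of $E$ on $K_\eps$, hence a constant close to $1$ as in Step~1, and $\delta(z_\eps)$ would be less than $r$. Along a subsequence, $z_\eps$ converges to some $z\ge0$, weakly in $\Hone$ and strongly in $\mathrm L^p\cap\mathrm L^2$. Then $\|z\|_p=1$ and $\delta(z)=r$, so \eqref{Local} yields $E(v)\ge E(z)\ge(\lambda'-\lambda)\,r$. Letting $\lambda\to\Lambda_\star$, and using \eqref{Local} directly when $\delta(v)\le r$, we find that
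\[
\|\nabla v\|_2^2-\Lambda_\star\,\delta(v)\ge(\lambda'-\Lambda_\star)\,\min\{r,\delta(v)\}\,.
\]
Finally, by \eqref{Ehrling} and $\|v\|_1\le1$, there is an $R\ge r$, independent of $v$, such that $\|\nabla v\|_2^2\ge\lambda'\,\delta(v)$ whenever $\delta(v)>R$. Therefore $\Lambda\ge\Lambda_\star+(\lambda'-\Lambda_\star)\,r/R>\Lambda_\star$.
\end{proof}

\section{Concluding remarks}\label{Sec:Conclusion}

The constants can be read off from the proof of Lemma~\ref{Lem:Key}. Suppose that $a$ and $c$ are left free. The bracket in \eqref{Sum} involves the combination $A+a\,B=v^{-a}\,\Delta v$, as written, if $(d-1)\,c=d+a$. Its coefficient $d+1$ matches the differentiated equation if $(d+2)\,a=p-1$. The coefficient of $\nabla B$ then imposes $\tau\,c=d\,a$, and $1-\theta$ is the share of $\nabla A$ that is left over. Thus the parameters which were found by optimization in \cite{DEL} are obtained by solving three equations, each linear in one new unknown.

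For $d\ge3$, Equation~\eqref{Eigen} interpolates between two classical arguments. As $p\to1$ we have $\theta\to0$, and it becomes the gradient of the linear eigenvalue equation. At $p=2^*$ we have $\theta=1$ and $Q$ is proportional to the trace free Hessian of $v^{-2/(d-2)}$, as in Obata's proof. The condition $p<2^*$ plays no role in the proof of Theorem~\ref{Thm:Main}; in Theorem~\ref{Thm:LV} it ensures that $1-\theta$ is positive.

We have not improved the constant $\Lambda_\star$, and we do not address rigidity at $\lambda=\Lambda_\star$ in general. The flow of \cite{DEL} also retains its own interest, since it provides an explicit integral remainder term in \eqref{Ineq}.

\end{document}
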